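\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm d}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\Var}{\mathbb{V}\mathrm{ar}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\one}{\mathbf 1}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\it #1}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\allowdisplaybreaks

\title{Sharp Almost Sure Central Limit Theorems\\ for Stabilizing Functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the central limit theorem for stabilizing functionals of a Poisson process does not always have an almost sure counterpart, and we find the exact thresholds for $(i)$ the growth of the variance, $(ii)$ the amount by which the variance may fall below its natural order, $(iii)$ the averaging weights. When the variance has its natural order, the results need only second moments and no rate of stabilization. They apply to the Euclidean minimal spanning tree, to the number of components of random geometric graphs and, with ordinary arithmetic means, to the Poisson--Voronoi approximation.
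\end{abstract}

\section{Introduction}

Let $Z$ be a standard normal random variable and let $\lambda=\{\lambda_n\}_{n\ge1}$ be non-negative weights with $\Lambda_n:=\lambda_1+\dots+\lambda_n\to\infty$. A sequence $\{X_n\}_{n\geq1}$ of real random variables satisfies the almost sure central limit theorem with weights $\lambda$ ($\lambda$-ASCLT) if, with probability one,
\begin{equation}\label{eq:ASCLT}
\lim_{n\to\infty}\frac1{\Lambda_n}\sum_{k=1}^n\lambda_kf(X_k)=\EE[f(Z)]\quad\text{for every bounded continuous $f$.}
\end{equation}
When $\lambda_n=1/n$ we simply speak of the ASCLT. Unlike convergence in law, \eqref{eq:ASCLT} involves the joint distribution of the whole sequence.

The ASCLT for sums of i.i.d.\ variables is due to Brosamler \cite{Br} and Schatte \cite{Sc}; see \cite{BC} for general functionals of independent variables. H\"ormann \cite{Ho} showed that much larger weights than $1/n$ are admissible. For Gaussian functionals we refer to \cite{BNT,MRZ}. In stochastic geometry the ASCLT was established by Torrisi and Leonardi \cite{TL}. They consider sums $H_n$ of exponentially stabilizing scores which have moments of an order greater than four and are concentrated near a set $K$. Their main theorem gives the ASCLT for the standardized $H_n$ if
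\begin{equation}\label{eq:TL}
I_{K,n}=O(n^\tau)\quad\text{and}\quad n^\tau=O(\Var(H_n))\quad\text{for some $\tau\in(0,2)$,}
\end{equation}
where $I_{K,n}$ is the effective number of contributing points. Later, Balan, Xia and Zheng \cite{BXZ} treated a stochastic wave equation with L\'evy noise, and showed how a central limit theorem and a covariance bound give a short proof of an ASCLT on the Poisson space. Krebs \cite{Kr} proved laws of the iterated logarithm for stabilizing functionals, and strong invariance principles for windows growing in one direction.

The ordinary central limit theorem needs much less than \eqref{eq:TL}. By \cite{LSY}, it holds whenever $I_{K,n}=O(\Var(H_n))$ and $\Var(H_n)\to\infty$, and also when the variance is smaller than $I_{K,n}$ by a small power. The assumptions on moments and on localization have been relaxed in \cite{Tri,Tra,TY}. One would like to say that the ASCLT holds in all these cases. In this paper we show that this is false, and we determine how far it is true.

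\begin{itemize}
\item[$(i)$] {\it Growth of the variance.} Suppose that the variance has its natural order, that $K$ is compact and that the add-one costs have moments of order $p\ge2$. Then polynomial growth can be replaced by
\[
\sum_{n\ge2}\frac1{n\log n\,\Var(H_n)^{p/2}}<\infty.
\]
For instance, $\Var(H_n)\ge(\log\log n)^{1+\epsilon}$ is always enough. This test is exact for every $p$ and every $K$ containing the origin. If $0\notin K$, it suffices that $\Var(H_n)\to\infty$ (Theorem \ref{thm:growth}).
\item[$(ii)$] {\it Deficient variance.} The lower bound in \eqref{eq:TL} can be replaced by $\Var(H_n)\ge n^{\tau-o(1/\log\log\log n)}$, and $o$ cannot be replaced by $O$ (Theorem \ref{thm:weights} and Corollary \ref{cor:scores}).
\item[$(iii)$] {\it Weights.} Under \eqref{eq:TL} the $\lambda$-ASCLT holds whenever
\begin{equation}\label{eq:kolm}
n\lambda_n\log\log\Lambda_n=o(\Lambda_n),
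\end{equation}
and again $o$ cannot be replaced by $O$. For i.i.d.\ sums, \cite{Ho} requires regular weights and a higher power of $\log\log\Lambda_n$, and shows that powers below one do not suffice. Our argument gives \eqref{eq:kolm} in that case too (Corollary \ref{cor:iid}).
\end{itemize}

We separate the convergence in law from the fluctuations of the averages. The first is obtained by a martingale approximation, following the idea of weak stabilization of \cite{KL,PY}; see also \cite{Tri,LPY}. For the second we use only bounds on the first Malliavin derivative. The proof of $(i)$ combines the covariance argument of \cite{BXZ} with a covering estimate for the dilates of an arbitrary compact set. Covariances are too crude for $(ii)$ and $(iii)$. There we prove an exponential inequality by a Vitali covering argument, and apply it through the averaging device that Hoeffding \cite{Hoe} used for $U$-statistics.

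Section \ref{sec:main} contains the statements: the two main theorems, their geometric consequences and an abstract ASCLT on the Poisson space. These are proved in Sections \ref{sec:stab}, \ref{sec:cor} and \ref{sec:abs}, respectively.

\section{Main results}\label{sec:main}

Let $\eta$ be a Poisson measure with $\sigma$-finite intensity $\mu$ on a measurable space $\mathbb X$, and let $\eta_A$ be its restriction to $A$. We write $L^2_\eta$ for the square integrable variables $F=f(\eta)$, we put $D_xF:=f(\eta+\delta_x)-f(\eta)$, and $\|\cdot\|_p$ is the norm of $L^p(\PP)$. Unless otherwise stated, $\mathbb X=\RR^d$, $\mu$ is the Lebesgue measure $|\cdot|$, and $\eta$ is identified with its support. The closed ball with center $x$ and radius $r$ is $B(x,r)$. The letters $C,c$ denote positive constants, independent of $n$, which may change from line to line. For $\{H_n\}_{n\geq1}\subset L^2_\eta$ with positive variances we set
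\[
\sigma_n^2:=\Var(H_n),\qquad F_n:=(H_n-\EE[H_n])/\sigma_n .
\]
Since \eqref{eq:ASCLT} is unaffected by finitely many terms, all assumptions on $H_n$ are needed only for large indices.

\subsection{ASCLTs for stabilizing functionals on the Poisson space}

A {\it profile} is a uniformly bounded sequence of measurable functions $w_n:\RR^d\to[0,\infty)$ such that
\[
J_n:=\int_{\RR^d}w_n(x)\,\dd x\in(0,\infty).
\]
Let $[a]_r:=(-r)\vee(a\wedge r)$, and for $r\ge1$ put
\[
e_n(r)^2:=\int_{\RR^d}\Big\|D_xH_n-\big[\EE[D_xH_n\,|\,\eta_{B(x,r)}]\big]_r\Big\|_2^2\,\dd x .
\]
The integrand is the squared distance from $D_xH_n$ to the set of functions of $\eta_{B(x,r)}$ that are bounded by $r$.

\begin{Definition}
Let $p\ge2$. The functionals $H_n$ have the $L^p$-profile $\{w_n\}$ if $\|D_xH_n\|_p\le Cw_n(x)$ for all $n$ and almost all $x$. They are weakly localized if, moreover,
\[
\lim_{r\to\infty}\limsup_{n\to\infty}e_n(r)^2/J_n=0,
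\]
and polynomially localized if $e_n(r)^2\le Cr^{-\gamma}J_n$ for some $\gamma>0$ and all $n,r\ge1$.
\end{Definition}

The functionals of \cite{TL} are polynomially localized, as is shown in the proof of Corollary \ref{cor:scores}. For a non-empty set $K\subset\RR^d$ we write
\[
\rho_n(x):=\dist(x,n^{1/d}K).
\]
If $K$ is bounded, $N_n$ denotes the largest number of points of $K$ whose mutual distances exceed $n^{-1/d}$. This sequence is non-decreasing, and it diverges if $K$ is infinite.

\begin{Theorem}\label{thm:growth}
Let $K\subset\RR^d$ be an infinite compact set, $p\ge2$ and $\beta>d$. Consider weakly localized functionals $H_n$ with the $L^p$-profile $w_n:=(1+\rho_n)^{-\beta}$ and with $N_n=O(\sigma_n^2)$. Then $\sigma_n^2\asymp J_n\asymp N_n$, $F_n\to Z$ in law, and:
\begin{itemize}
\item[$(i)$] $\{F_n\}$ satisfies the ASCLT if $0\notin K$ or if
\begin{equation}\label{eq:test}
\sum_{n\ge2}\frac1{n\log n\,N_n^{p/2}}<\infty.
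\end{equation}
\item[$(ii)$] If $0\in K$ and the series diverges, the ASCLT fails for some such functionals. They can be chosen to be sums of scores with a deterministic radius of stabilization and bounded $p$th moments.
\end{itemize}
\end{Theorem}

The series diverges, for example, when $K$ consists of the origin and a sequence tending to it fast enough.

The second theorem allows arbitrary profiles and weights. Let $\{L_n\}\subset[1,\infty)$ be non-decreasing, and consider the condition that, for some $\tau>0$,
\begin{equation}\label{eq:G}
\frac{J_k}{\sigma_l^2}\le C\mathrm e^{L_k}\Big(\frac kl\Big)^{\tau},\qquad k\le l .
\end{equation}
It holds with $L_n\equiv1$ if $J_n=O(n^\tau)$ and $n^\tau=O(\sigma_n^2)$. In general, $\mathrm e^{L_n}$ bounds the factor by which the variance falls short of $J_n$.

\begin{Theorem}\label{thm:weights}
$(i)$ Let the $H_n$ have an $L^2$-profile and satisfy \eqref{eq:G}. Suppose either that $\{L_n\}$ is bounded and the $H_n$ are weakly localized, or that $L_n=o(\log n)$ and the $H_n$ are polynomially localized. Then $\{F_n\}$ satisfies the $\lambda$-ASCLT for all weights such that
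\begin{equation}\label{eq:sharp}
\lim_{n\to\infty}\frac{n\lambda_nL_n\log\log\Lambda_n}{\Lambda_n}=0 .
\end{equation}
$(ii)$ Suppose that $L_l-L_k\le\frac12\log(l/k)$ for $k\le l$, and that the lower limit of the ratio in \eqref{eq:sharp} is positive. Then there are Borel sets $V_n\subset[0,n^{1/d}]^d$ such that the functionals $H_n:=\eta(V_n)$ have the profile $\one_{[0,n^{1/d}]^d}$, are polynomially localized, and satisfy \eqref{eq:G}, $\sigma_n^2\ge n\mathrm e^{-L_n}/4$ and $F_n\to Z$ in law, while \eqref{eq:ASCLT} almost surely fails for $\{F_n\}$.
\end{Theorem}

For $\lambda_n=1/n$, condition \eqref{eq:sharp} reads $L_n=o(\log n/\log\log\log n)$. For bounded $L_n$ it is \eqref{eq:kolm}, which admits the weights $\lambda_n=n^{-1}\exp(\log n/(\log\log n)^{a})$, $n$ large, for every $a>1$. In both theorems localization serves only to prove that $F_n\to Z$ in law. It can be replaced by any other central limit theorem, such as those of \cite{Tra,TY}.

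\subsection{ASCLTs for stochastic geometry models}

\subsubsection{Sums of scores}

Let $\mathbb Y\subset\RR^d$ be a Borel set, $W_n:=n^{1/d}\mathbb Y$ and
\begin{equation}\label{eq:scores}
H_n:=\sum_{x\in\eta\cap W_n}\zeta_n(x,\eta\cap W_n),
\end{equation}
with measurable scores $\zeta_n$. This is the setting of \cite{TL}, dilated to unit intensity. For $x\in W_n$ and finite $A\subset W_n$ put $\zeta_n^A(x):=\zeta_n(x,(\eta\cap W_n)\cup A\cup\{x\})$.

\begin{Proposition}\label{prop:scores}
Let $p\ge2$ and let $\{w_n\}$ be a profile. Let $\psi\geq0$ be bounded and non-increasing with $\Psi(s):=\int_{|x|>s}\psi(|x|)\,\dd x<\infty$ for $s\geq0$, and let $\kappa(M)\to0$ as $M\to\infty$. Suppose that, for all $x,y\in W_n$, all $A\subset W_n$ with at most $p$ points and all $M\geq1$,
\begin{align}
\|\zeta_n^A(x)\|_p&\le w_n(x),\label{eq:S1}\\
\|\zeta_n^{A\cup\{y\}}(x)-\zeta_n^A(x)\|_p&\le\psi(|x-y|)\,w_n(y),\label{eq:S2}\\
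\|(|\zeta_n^A(x)|-M)_+\|_2&\le\kappa(M)\,w_n(x).\label{eq:S3}
\end{align}
Then the $H_n$ belong to $L_\eta^2$, have the $L^p$-profile $\{w_n\}$ and are weakly localized. They are polynomially localized if $\Psi$ and $\kappa$ decay at least polynomially.
\end{Proposition}

For $p>2$, \eqref{eq:S3} follows from \eqref{eq:S1}, with $\kappa(M)=CM^{1-p/2}$.

Let $q\in(2,7]$ and $K\subset\mathbb Y$. As in \cite{LSY,TL}, we say that the $H_n$ are {\it exponentially stabilizing with $q$ moments} if there are $\alpha>0$ and random radii $R_n(x)$ with the following properties, for all $x\in W_n$ and all $A\subset W_n$ with at most seven points. The value $\zeta_n^A(x)$ is unchanged when the configuration is intersected with $B(x,R_n(x))$, and
\begin{equation}\label{eq:exp}
\PP(R_n(x)\ge r)\le C\mathrm e^{-cr^\alpha},\qquad\EE|\zeta_n^A(x)|^q\le C,\qquad\PP(\zeta^A_n(x)\ne0)\le C\mathrm e^{-c\rho_n(x)^\alpha}.
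\end{equation}
For an arbitrary fixed $c_0>0$ we put $I_{K,n}:=\int_{W_n}\exp(-c_0\rho_n(x)^\alpha)\,\dd x$.

\begin{Corollary}\label{cor:scores}
Let the $H_n$ be exponentially stabilizing with $q\in(2,7]$ moments.
\begin{itemize}
\item[$(i)$] If $I_{K,n}=O(n^\tau)$ and $\sigma_n^2\ge n^{\tau-o(1/\log\log\log n)}$ for some $\tau>0$, then $\{F_n\}$ satisfies the ASCLT. If $I_{K,n}=O(n^\tau)$ and $n^\tau=O(\sigma_n^2)$, it satisfies the $\lambda$-ASCLT under \eqref{eq:kolm}.
\item[$(ii)$] If $\mathbb Y$ is convex with non-empty interior, $K$ is bounded, $I_{K,n}=O(\sigma_n^2)$ and $\sum_n(n\log n\,\sigma_n^p)^{-1}<\infty$ for some $p\in(2,q)$, then $\{F_n\}$ satisfies the ASCLT.
\item[$(iii)$] If $K=\mathbb Y$ has finite positive volume, then $(i)$ holds, with $\tau=1$, even if the first bound in \eqref{eq:exp} is replaced by $\PP(R_n(x)\ge r)\le Cr^{-a}$ for some $a>2dq/(q-2)$.
\end{itemize}
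\end{Corollary}

The main theorem of \cite{TL} is the case $q>4$, $n^\tau=O(\sigma_n^2)$, $\lambda_n=1/n$ of $(i)$. The counterexamples in Theorem \ref{thm:growth} (with $p=q$) and Theorem \ref{thm:weights} are exponentially stabilizing with $q$ moments. We do not know whether $p=q$ is allowed in $(ii)$.

\subsubsection{The Poisson--Voronoi approximation}

Corollary \ref{cor:scores} extends the three geometric ASCLTs of \cite{TL} (nearest neighbors graph, clique count, Poisson--Voronoi volume) to all weights satisfying \eqref{eq:kolm}. In the third model the relevant region moves as $n$ grows, and more is true. Let $d\ge2$, $\mathbb Y=[-1/2,1/2]^d$, and let $A\subset(-1/2,1/2)^d$ be a convex body. Let $A_n$ be the union of those Voronoi cells of $n^{-1/d}\eta\cap\mathbb Y$, taken in $\mathbb Y$, whose nucleus lies in $A$.

\begin{Corollary}\label{cor:voronoi}
If the origin is interior to $A$, then $(|A_n|-\EE|A_n|)/\sqrt{\Var(|A_n|)}$ satisfies the $\lambda$-ASCLT with $\lambda_n\equiv1$.
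\end{Corollary}

\subsubsection{Weakly stabilizing functionals and the minimal spanning tree}

Let $h$ be a measurable translation invariant function of finite subsets of $\RR^d$, and assume that $H_n:=h(\eta\cap[-n^{1/d}/2,n^{1/d}/2]^d)$ is square integrable. For an axis-parallel cube $Q\ni0$ put $\Delta(Q):=h((\eta\cap Q)\cup\{0\})-h(\eta\cap Q)$. We write $Q_i\to\RR^d$ if each bounded set is contained in $Q_i$ for large $i$.

\begin{Corollary}\label{cor:mst}
Suppose that the variables $\Delta(Q)^2$ are uniformly integrable, that $\Delta(Q_i)$ converges in probability whenever $Q_i\to\RR^d$, and that $n=O(\sigma_n^2)$. Then $\{F_n\}$ satisfies the $\lambda$-ASCLT under \eqref{eq:kolm}. For $d\ge2$, this applies to the length of the Euclidean minimal spanning tree, and to the number of components of the random geometric graph with any fixed connection radius.
\end{Corollary}

\subsection{An ASCLT on the Poisson space}

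Here $(\mathbb X,\mu)$ is arbitrary. For $\{X_n\}_{n\geq1}\subset L^2_\eta$ set
\[
\theta(k,l):=\int_{\mathbb X}\|D_xX_k\|_2\,\|D_xX_l\|_2\,\mu(\dd x).
\]

\begin{Theorem}\label{thm:abstract}
Assume that $\theta(n,n)<\infty$ for all $n$ and that $X_n\to Z$ in law.
\begin{itemize}
\item[$(i)$] The sequence $\{X_n\}$ satisfies the ASCLT if
\begin{equation}\label{eq:theta}
\sum_{n\ge2}\frac1{n(\log n)^3}\sum_{l=1}^n\sum_{k=1}^l\frac{\theta(k,l)}{kl}<\infty .
\end{equation}
\item[$(ii)$] Let $t_n\in(0,1]$ and $T_n:=t_1+\dots+t_n$, and suppose that
\begin{equation}\label{eq:clock}
\theta(k,l)\le C\mathrm e^{-c(T_l-T_k)}\quad\text{whenever $T_l-T_k\ge C$.}
\end{equation}
Then $\{X_n\}$ satisfies the $\lambda$-ASCLT for all weights with $\lambda_n\log\log\Lambda_n=o(t_n\Lambda_n)$.
\end{itemize}
\end{Theorem}

Part $(i)$ is essentially the argument of \cite{BXZ}, combined with a classical series criterion (compare \cite{Ly,IL}). It keeps only one of the series conditions in the abstract theorem of \cite{TL}. The new statement is $(ii)$.

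\begin{Corollary}\label{cor:iid}
If $U_1,U_2,\dots$ are i.i.d.\ with mean zero and variance one, then $n^{-1/2}(U_1+\dots+U_n)$ satisfies the $\lambda$-ASCLT under \eqref{eq:kolm}.
\end{Corollary}

\section{Proofs of Theorems \ref{thm:growth} and \ref{thm:weights}}\label{sec:stab}

\subsection{Preliminary lemmas}

We use the following known facts.

On any Poisson space, the Poincar\'e inequality \cite[Theorem 18.7]{LP}, applied to $\eta_A$ for fixed $\eta_{A^c}$, gives
\begin{equation}\label{eq:poincare}
\|F-\EE[F\,|\,\eta_{A^c}]\|_2^2\le\int_A\|D_xF\|_2^2\,\mu(\dd x),\qquad F\in L^2_\eta .
\end{equation}

On $\RR^d$, let $\eta_{<x}$ be the restriction of $\eta$ to $\{y:y_1<x_1\}$, and call $g(x)=g(x,\eta)$ predictable if it depends on $\eta$ only through $\eta_{<x}$. For predictable square integrable $g$, the compensated integral $\int g\,\dd\hat\eta$ is centered and has variance $\int\EE[g(x)^2]\,\dd x$. If $g$ is also integrable, it equals $\sum_{x\in\eta}g(x)-\int g(x)\,\dd x$. Every $F\in L^2_\eta$ has the Clark--Ocone representation
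\begin{equation}\label{eq:CO}
F-\EE[F]=\int\EE[D_xF\,|\,\eta_{<x}]\,\hat\eta(\dd x).
\end{equation}
For all this see \cite{LPm}. Kunita's inequality \cite[Theorem 4.4.23]{Ap} states that, for $p\ge2$,
\[
\EE\Big|\int g\,\dd\hat\eta\Big|^p\le C_p\,\EE\Big(\int g^2\,\dd x\Big)^{p/2}+C_p\,\EE\int|g|^p\,\dd x .
\]
We apply it to \eqref{eq:CO} for fixed $\eta_{A^c}$, and use the inequalities of Minkowski and Jensen, to get
\begin{equation}\label{eq:Lp}
\|F-\EE[F\,|\,\eta_{A^c}]\|_p\le C\Big(\int_A\|D_xF\|_p^2\,\dd x\Big)^{1/2}+C\Big(\int_A\|D_xF\|_p^p\,\dd x\Big)^{1/p}.
\end{equation}

Finally, if $\{\xi_z\}$ is a finite, centered, $m$-dependent field on $\mathbb Z^d$ whose sum has variance one, then the Kolmogorov distance from this sum to $Z$ is at most $75(10m+1)^{2d}\sum_z\EE|\xi_z|^3$ \cite[Theorem 2.6]{CS}.

\begin{Lemma}\label{le:clt}
Let the $H_n$ have an $L^2$-profile. Then $F_n\to Z$ in law in each of these cases:
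\begin{itemize}
\item[$(a)$] the $H_n$ are weakly localized, $J_n=O(\sigma_n^2)$ and $\sigma_n\to\infty$;
\item[$(b)$] the $H_n$ are polynomially localized, $J_n\le n^{o(1)}\sigma_n^2$ and $\sigma_n^2\ge cn^\tau$ for some $\tau>0$.
\end{itemize}
\end{Lemma}
\noindent{\it Proof.} In both cases there are $r=r_n\ge1$ such that
\begin{equation}\label{eq:rn}
e_n(r)=o(\sigma_n),\qquad r^{2d+2}J_n=o(\sigma_n^3).
\end{equation}
In case $(a)$ let $r_n\to\infty$ slowly enough, and in case $(b)$ take $r_n=n^{\tau/(8d+8)}$. Put
\[
g(x):=\EE\Big[\big[\EE[D_xH_n\,|\,\eta_{B(x,r)}]\big]_r\,\Big|\,\eta_{<x}\Big],
\]
where the conditional expectations are computed by integrating out the remaining points. Then $g$ is predictable, $g(x)$ depends only on $\eta_{B(x,r)}$, $|g|\le r$ and $\|g(x)\|_2\le Cw_n(x)$. By \eqref{eq:CO} and the isometry, $S:=\int g\,\dd\hat\eta$ satisfies $\|H_n-\EE[H_n]-S\|_2\le e_n(r)$. In particular $\|S\|_2\sim\sigma_n$.

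For $z\in\mathbb Z^d$ let $Q_z:=z+[0,1)^d$ and $\xi_z:=\int_{Q_z}g\,\dd\hat\eta$. This field is centered and $(\lceil2r\rceil+1)$-dependent, and its sum converges to $S$ in $L^2$. By Jensen's inequality, the Mecke formula and the Cauchy--Schwarz inequality,
\[
\EE|\xi_z|^3\le4\int_{Q_z}\EE\big[\big((\eta(Q_z)+1)^2+1\big)|g(x)|^3\big]\,\dd x\le Cr^2\int_{Q_z}w_n(x)\,\dd x .
\]
Apply the bound of \cite{CS} to finite partial sums and pass to the limit. The Kolmogorov distance between $S/\|S\|_2$ and $Z$ is then at most $Cr^{2d+2}J_n/\|S\|_2^3$. The claim follows from \eqref{eq:rn}.
\qed

Let now $K$ be compact and put $S_n(R):=\{x:\rho_n(x)\le R\}$. Choose $P_n\subset K$ with $N_n$ points whose mutual distances exceed $n^{-1/d}$. Each point of $K$ lies within $n^{-1/d}$ of $P_n$, so
\begin{equation}\label{eq:vol}
cN_n\le|S_n(R)|\le CR^dN_n,\qquad R\ge1 .
\end{equation}
The next lemma says that, away from the origin, few points stay close to the dilates of $K$ for a long time.

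\begin{Lemma}\label{le:tube}
Let $O_{k,l}(R):=|\{x\in S_k(R)\cap S_l(R):|x|\ge4R\}|$. There is $C=C(K,d)$ such that
\[
\sum_{k=1}^l\frac{O_{k,l}(R)}k\le CR^dN_l\,\big(1+\log(1+\log l)\big),\qquad l,R\ge1 .
\]
\end{Lemma}
\noindent{\it Proof.} Put $M(x):=\sum_{k\le l}k^{-1}\one_{S_k(R)}(x)$. We claim that
\begin{equation}\label{eq:weak}
|E|\le CR^dN_l/m,\qquad\text{where } E:=\{x:|x|\ge4R,\ M(x)\ge m\},\quad m>0 .
\end{equation}
Since $M\le1+\log l$, the sum in the statement is then at most
\[
|S_l(R)|+\int_1^{1+\log l}CR^dN_l\,\frac{\dd m}m,
\]
which proves the lemma.

\step{Step 1: Counting lines.} For $|x|\ge4R$ let $P(x):=\{y\in P_l\setminus\{0\}:\dist(x,\RR y)\le2R\}$. If $k\le l$ and $x\in S_k(R)$, then $|x-k^{1/d}y|\le2R$ for some $y\in P_l$, and necessarily $y\in P(x)$. For a given $y$, this forces $k\in[a,b]$, where
\[
a:=\Big(\frac{|x|-2R}{|y|}\Big)^d,\qquad b:=\Big(\frac{|x|+2R}{|y|}\Big)^d.
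\]
The sum of $1/k$ over these $k$ is at most $1/a+\log(b/a)\le CR/|x|$, because $K$ is bounded and $|x|\geq4R\geq4$. Hence
\begin{equation}\label{eq:lines}
|x|\le CR\,\#P(x)/m,\qquad x\in E .
\end{equation}
In particular $E$ is bounded, and $P(x)\neq\emptyset$ on $E$.

\step{Step 2: Covering by tubes.} Put $E_1:=E$. As long as $E_i\ne\emptyset$, choose $x_i\in E_i$ with $|x_i|\ge\frac12\sup_{x\in E_i}|x|$, and let $E_{i+1}:=\{x\in E_i:P(x)\cap P(x_i)=\emptyset\}$. The sets $P(x_i)$ are disjoint and non-empty. So the procedure stops, and $\sum_i\#P(x_i)\le N_l$.

Let $x\in E_i\setminus E_{i+1}$ and $y\in P(x)\cap P(x_i)$. The sine of the angle between the lines $\RR y$ and $\RR x_i$ is at most $2R/|x_i|$. The projection of $x$ on $\RR y$ has norm at most $2|x_i|$, so it lies within $4R$ of $\RR x_i$. Therefore $|x|\le2|x_i|$ and $\dist(x,\RR x_i)\le6R$. By \eqref{eq:lines},
\[
|E_i\setminus E_{i+1}|\le C|x_i|R^{d-1}\le CR^d\,\#P(x_i)/m .
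\]
Summing over $i$ gives \eqref{eq:weak}.
\qed

\subsection{Proof of Theorem \ref{thm:growth}}

Below, $R$ runs through $1,2,4,\dots$. We have $c\one_{S_n(1)}\le w_n\le C\sum_RR^{-\beta}\one_{S_n(R)}$, so $J_n\asymp N_n$ by \eqref{eq:vol}. By \eqref{eq:poincare}, $\sigma_n^2\le CJ_n$. Thus $\sigma_n^2\asymp N_n\to\infty$, and $F_n\to Z$ in law by Lemma \ref{le:clt}$(a)$. Steps 1 and 2 prove $(i)$, and Step 3 proves $(ii)$.

\step{Step 1: Removing the influence of the origin.} Let
\[
O_n:=\{x:|x|\le8(1\vee\rho_n(x))\},\qquad H_n':=\EE[H_n\,|\,\eta_{O_n^c}],\qquad G_n:=H_n-H_n' .
\]
On $O_n$ we have $w_n(x)\le C(1+|x|)^{-\beta}$, so $\|G_n\|_p\le C$ by \eqref{eq:Lp}. If $0\notin K$, then on $O_n$ we also have
\[
n^{1/d}\dist(0,K)\le|x|+\rho_n(x)\le9(1+\rho_n(x)).
\]
In that case $w_n\le C/n$ on $O_n$, and \eqref{eq:poincare} gives $\|G_n\|_2^2\le C/n$. Under either assumption in $(i)$, Markov's inequality yields
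\[
\sum_{n\ge2}\frac{\PP(|G_n|>\epsilon\sigma_n)}{n\log n}<\infty,\qquad\epsilon>0 .
\]
By Kronecker's lemma, $(\log n)^{-1}\sum_{k\le n}k^{-1}\one\{|G_k|>\epsilon\sigma_k\}\to0$ almost surely. Testing against bounded Lipschitz functions, we see that it suffices to prove the ASCLT for $X_n:=F_n-G_n/\sigma_n$. Note that $X_n\to Z$ in law.

\step{Step 2: Checking \eqref{eq:theta}.} We have $D_xH'_n=\one_{O_n^c}(x)\,\EE[D_xH_n\,|\,\eta_{O_n^c}]$, so
\[
\|D_xX_n\|_2\le CN_n^{-1/2}w_n(x)\one_{O_n^c}(x).
\]
Given $x\notin O_k\cup O_l$, let $R$ be the least of $1,2,4,\dots$ with $R\ge\rho_k(x)\vee\rho_l(x)$. Then $x\in S_k(R)\cap S_l(R)$, $|x|\ge4R$ and $w_k(x)w_l(x)\le CR^{-\beta}$. Using also $O_{k,l}(R)\le CR^dN_k$, we get
\[
\theta(k,l)\le C\sum_RR^{-\beta}\frac{O_{k,l}(R)}{\sqrt{N_kN_l}}\le C\sum_RR^{d/2-\beta}\Big(\frac{O_{k,l}(R)}{N_l}\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality and Lemma \ref{le:tube},
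\[
\sum_{k=1}^l\frac{\theta(k,l)}k\le C\sum_RR^{d-\beta}\Big((1+\log l)\big(1+\log(1+\log l)\big)\Big)^{1/2}\le C(1+\log l)^{2/3}.
\]
The $n$th term of \eqref{eq:theta} is therefore $O(n^{-1}(\log n)^{-4/3})$, and Theorem \ref{thm:abstract}$(i)$ applies.

\step{Step 3: The counterexample.} Let $0\in K$ and suppose that the series \eqref{eq:test} diverges. Put $n_j:=2^{2^j}$. Since $N_n$ is monotone, $\sum_jN_{n_j}^{-p/2}=\infty$. Choose $\epsilon_j\in(0,1]$ tending to zero so slowly that
\[
\pi_j:=\epsilon_j^{p+1}N_{n_{j+1}}^{-p/2}\quad\text{satisfies}\quad\sum_j\pi_j=\infty .
\]
Place consecutive arcs $\Gamma_j$ of lengths $\pi_j$ on the circle $\RR/\mathbb Z$. Every point of the circle lies in infinitely many of them.

Let $Q:=[0,1]^d$. Let $\mathcal E_j$ be the set of configurations that have exactly nine points in $Q$, with first coordinates adding up, modulo one, to a point of $\Gamma_j$. A uniform variable on the circle stays uniform under independent shifts. Hence $\PP(\eta\cup A\in\mathcal E_j)\le\pi_j$ for every fixed set $A$ with at most eight points. For $n_j\le n<n_{j+1}$ define
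\[
H_n:=\eta(S_n(1)\setminus Q)+b_n\one\{\eta\in\mathcal E_j\},\qquad b_n:=\sqrt{N_n}/\epsilon_j .
\]
The two summands are independent and $b_n^p\pi_j\le1$. So $\sigma_n^2=|S_n(1)\setminus Q|+O(1)\asymp N_n$. Outside $Q$ we have $D_xH_n=\one_{S_n(1)}(x)$. On $Q$ we have $\|D_xH_n\|_p\le2$, and $w_n\ge c$ because $0\in K$. Thus $\{w_n\}$ is an $L^p$-profile, and $e_n(r)^2\le4=o(J_n)$. Moreover, $H_n$ has the form \eqref{eq:scores} with $\mathbb Y=\RR^d$ and
\[
\zeta_n(x,\nu)=\one_{S_n(1)\setminus Q}(x)+\tfrac19b_n\one_Q(x)\one\{\nu\in\mathcal E_j\}.
\]
These scores have radius of stabilization $\sqrt d$ and vanish when $\rho_n(x)>\sqrt d$. Their $p$th moments remain bounded after the addition of up to seven points.

Condition on a value of $\eta_Q$ with nine points; such values have positive probability. Then $\eta\in\mathcal E_j$ for infinitely many $j$. For these $j$ and $n_j\le n<n_{j+1}$, the variable $F_n$ has conditional variance at most one, and its conditional mean is at least $c/\epsilon_j$ when $j$ is large. Take $f\ge0$ continuous with compact support and $\EE[f(Z)]>0$. Along these $j$,
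\[
\frac1{\log n_j}\sum_{n_j\le k<n_{j+1}}\frac{f(F_k)}k\longrightarrow0
\]
in conditional mean. Since $\log n_{j+1}=2\log n_j$, the ASCLT would make these averages converge almost surely to $\EE[f(Z)]$. Hence it fails.
\qed

\subsection{Proof of Theorem \ref{thm:weights}}

\step{Step 1: Proof of $(i)$.} Taking $k=l$, and then $k$ fixed, in \eqref{eq:G} gives $J_n\le C\mathrm e^{L_n}\sigma_n^2$ and $\sigma_n^2\ge cn^\tau$. So $F_n\to Z$ in law by Lemma \ref{le:clt}. We apply Theorem \ref{thm:abstract}$(ii)$ with $X_n=F_n$ and $t_n:=1/(nL_n)$. For $k\le l$, since $w_l\le C$,
\[
\theta(k,l)\le C\Big(\frac{J_k}{\sigma_k^2}\cdot\frac{J_k}{\sigma_l^2}\Big)^{1/2}\le C\mathrm e^{L_k}\Big(\frac kl\Big)^{\tau/2}.
\]
Also $\log(l/k)\ge\sum_{k<i\le l}1/i\ge L_k(T_l-T_k)$. As $L_k\ge1$, for $T_l-T_k\ge2/\tau$ we obtain
\[
\theta(k,l)\le C\exp\Big(L_k\big(1-\tfrac\tau2(T_l-T_k)\big)\Big)\le C\exp\big(1-\tfrac\tau2(T_l-T_k)\big).
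\]
This is \eqref{eq:clock}. The condition on the weights in Theorem \ref{thm:abstract}$(ii)$ is \eqref{eq:sharp}.

\step{Step 2: The example for $(ii)$.} Let $n_0:=0$, $n_1:=1$ and $n_{j+1}:=\lceil n_j\exp(L_{n_j})\rceil$ for $j\geq1$. For $n_j\le n<n_{j+1}$ put
\[
V_n:=[0,n_j^{1/d}]^d\setminus[0,n_{j-1}^{1/d}]^d .
\]
Then $D_xH_n=\one_{V_n}(x)$, $e_n(r)=0$, $J_n=n$, and
\[
\sigma_n^2=n_j-n_{j-1}\ge n_j/2\ge n\mathrm e^{-L_n}/4 .
\]
Since $\mathrm e^{L_l}\le\mathrm e^{L_k}(l/k)^{1/2}$, condition \eqref{eq:G} holds with $\tau=1/2$. On the $j$th block, $F_n$ equals a single standardized Poisson variable $Z_j$. The $Z_j$ are independent and converge to $Z$ in law. In particular $\PP(Z_j\ge0)\ge\mathrm e^{-1}$ for large $j$.

\step{Step 3: Failure of \eqref{eq:ASCLT}.} Put $u_j:=\log\Lambda_{n_j-1}$. On the $j$th block we have $L_k\le2L_{n_j}$ and $\log\log\Lambda_k\le\log u_{j+1}$, and the sum of $1/k$ over the block is at least $L_{n_j}$. By the assumption on the weights, there is $\epsilon>0$ such that, for large $j$,
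\begin{equation}\label{eq:uj}
u_{j+1}-u_j\ge\sum_{n_j\le k<n_{j+1}}\frac{\lambda_k}{\Lambda_k}\ge\frac{2\epsilon}{\log u_{j+1}} .
\end{equation}
We claim that, almost surely, there are arbitrarily large $a<b$ such that
\begin{equation}\label{eq:run}
u_b-u_a\ge\epsilon\qquad\text{and}\qquad Z_j\ge0\ \text{ for all }a\le j<b .
\end{equation}
If $u_{j+1}-u_j\ge\epsilon$ for infinitely many $j$, the second Borel--Cantelli lemma gives this with $b=a+1$. Otherwise we can choose $j_1<j_2<\cdots$ with $\epsilon\le u_{j_{i+1}}-u_{j_i}\le2\epsilon$. Then $u_{j_{i+1}}\le Ci$, and \eqref{eq:uj} gives $j_{i+1}-j_i\le\log(Ci)$. The events $\{Z_j\ge0\text{ for all }j_i\le j<j_{i+1}\}$ are independent and have probabilities at least $1/(Ci)$. So infinitely many of them occur, and the claim is proved.

Take $f\ge0$ bounded and continuous, with $f=0$ on $[0,\infty)$ and $\EE[f(Z)]>0$. Under \eqref{eq:run}, the average in \eqref{eq:ASCLT} at $n=n_b-1$ is at most $\mathrm e^{-\epsilon}$ times its value at $n=n_a-1$. So these averages cannot converge to $\EE[f(Z)]$.
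\qed

\section{Proofs of Proposition \ref{prop:scores} and Corollaries \ref{cor:scores}, \ref{cor:voronoi} and \ref{cor:mst}}\label{sec:cor}

\subsection{Proof of Proposition \ref{prop:scores}}

\step{Step 1: Moments of Poisson sums.} Let $g$ be measurable, and let $u\ge0$ be bounded and integrable. If $\|g(x,\eta\cup A\cup\{x\})\|_2\le u(x)$ whenever $\#A\le1$, the multivariate Mecke formula and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:mecke}
\EE\Big(\sum_{x\in\eta}|g(x,\eta)|\Big)^2\le\int u^2+\Big(\int u\Big)^2 .
\end{equation}
Suppose next that $\|g(x,\eta\cup A\cup\{x\})\|_p\le u(x)$ whenever $\#A\le m:=\lceil p\rceil-1$. Points with $u(x)=0$ almost surely contribute nothing. For the others, H\"older's inequality gives
\[
\Big(\sum_{x\in\eta}|g(x,\eta)|\Big)^p\le\Big(1+\Big(\sum_{x'\in\eta}u(x')\Big)^{m}\Big)\sum_{x\in\eta}|g(x,\eta)|^pu(x)^{1-p}.
\]
Expand the $m$th power and use the Mecke formula. Each term involves at most $m$ points besides $x$, so the expectation is bounded in terms of $p$, $\sup u$ and $\int u$ only.

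\step{Step 2: The profile.} By \eqref{eq:S1} and \eqref{eq:mecke}, the sum \eqref{eq:scores} converges absolutely and lies in $L^2_\eta$. It also converges absolutely after the addition of a point. We have $D_yH_n=0$ for $y\notin W_n$, while for $y\in W_n$
\[
D_yH_n=\zeta_n^\emptyset(y)+\sum_{x\in\eta\cap W_n}D_y\zeta_n(x,\eta\cap W_n).
\]
If $w_n(y)=0$, this vanishes almost surely. Otherwise apply Step 1 to $g=D_y\zeta_n/w_n(y)$ and $u=\psi(|\cdot-y|)$. It gives $\|D_yH_n\|_p\le Cw_n(y)$.

\step{Step 3: Localization.} Fix $M\ge1$ and $1\le s\le r/2$. The truncated scores $\bar\zeta_n:=[\zeta_n]_M$ also satisfy \eqref{eq:S1} and \eqref{eq:S2}. Put $G(y):=0$ for $y\notin W_n$, and
\[
G(y):=\bar\zeta_n^\emptyset(y)+\sum_{x\in\eta\cap W_n\cap B(y,s)}D_y\bar\zeta_n(x,\eta\cap W_n),\qquad y\in W_n .
\]
We estimate three errors. First, use \eqref{eq:mecke} with \eqref{eq:S2} for the points outside $B(y,s)$, and with \eqref{eq:S3} for the truncation. This gives
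\[
\|D_yH_n-G(y)\|_2^2\le C\Psi(s)w_n(y)+C\kappa(M)^2\Big(w_n(y)+s^d\int_{B(y,s)}w_n\Big).
\]
The integral of this over $y$ is at most $C(\Psi(s)+s^{2d}\kappa(M)^2)J_n$.

Second, if $|z-y|>r$ and $x\in B(y,s)$, then $|x-z|\ge|y-z|/2$. By \eqref{eq:S2} and \eqref{eq:mecke},
\[
\|D_zG(y)\|_2\le Cs^d\psi(|y-z|/2)\,w_n(z).
\]
With $G_r(y):=\EE[G(y)\,|\,\eta_{B(y,r)}]$, inequality \eqref{eq:poincare} yields
\[
\int\|G(y)-G_r(y)\|_2^2\,\dd y\le Cs^{2d}\Psi(r/2)J_n .
\]

Third, $\|G(y)\|_2\le Cw_n(y)$ as in Step 2, and $|G(y)|\le2M(1+\eta(B(y,s)))$. By Jensen's inequality,
\[
\|G_r(y)-[G_r(y)]_r\|_2^2\le\frac{\EE|G(y)|^3}r\le\frac{\|G(y)\|_2\|G(y)\|_4^2}r\le\frac{CM^2s^{2d}}r\,w_n(y).
\]

The variable $[G_r(y)]_r$ is a function of $\eta_{B(y,r)}$ bounded by $r$. Therefore
\[
e_n(r)^2\le CJ_n\Big(\Psi(s)+s^{2d}\big(\kappa(M)^2+\Psi(r/2)+M^2/r\big)\Big).
\]
Letting $r$, then $M$, then $s$ tend to infinity proves weak localization. If $\Psi$ and $\kappa$ decay polynomially, take $M=r^{1/4}$ and let $s$ be a small power of $r$; for bounded $r$ use $e_n(r)^2\le CJ_n$.
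\qed

\subsection{Proof of Corollary \ref{cor:scores}}

Fix $p\in[2,q)$ and put $\chi:=1/p-1/q$. Let $\#A\le p$, so that $A\cup\{y\}$ has at most seven points. If $|x-y|>R_n(x)$, then $\zeta_n^{A\cup\{y\}}(x)=\zeta_n^A(x)$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\begin{aligned}
\|\zeta_n^A(x)\|_p&\le C\mathrm e^{-c\chi\rho_n(x)^\alpha},\\
\|\zeta_n^{A\cup\{y\}}(x)-\zeta_n^A(x)\|_p&\le C\Big(\PP(R_n(x)\ge|x-y|)\wedge\mathrm e^{-c\rho_n(x)^\alpha}\Big)^{\chi}.
\end{aligned}
\end{equation}
Note that $|x-y|\vee\rho_n(x)\ge\rho_n(y)/2$. So, for $p\in(2,q)$ and a small $c_1>0$, conditions \eqref{eq:S1}--\eqref{eq:S3} hold with
\begin{equation}\label{eq:wexp}
w_n=C\one_{W_n}\mathrm e^{-c_1\rho_n^\alpha},\qquad\psi(r)=C\mathrm e^{-c_1r^\alpha},\qquad\kappa(M)=CM^{1-p/2}.
\end{equation}

$(i)$ Let $n':=\lfloor(c_1/c_0)^{d/\alpha}n\rfloor$. Rescaling both integrals to $\mathbb Y$ shows that $J_n\le C(n/n')I_{K,n'}=O(n^\tau)$. By Proposition \ref{prop:scores}, the $H_n$ are polynomially localized. If $n^\tau=O(\sigma_n^2)$, Theorem \ref{thm:weights}$(i)$ applies with $L_n\equiv1$. In general, write $\sigma_n^2\ge n^\tau\mathrm e^{-a_n}$ with $0\le a_n=o(\log n/\log\log\log n)$, and put
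\[
L_k:=1\vee\max_{i\le k}\,\sup_{l\ge i}\Big(a_l-\frac\tau2\log\frac li\Big).
\]
Then \eqref{eq:G} holds with $\tau/2$ in place of $\tau$. For each $\epsilon\in(0,\tau/2)$ and $l\ge i$ with $i$ large,
\[
a_l\le\frac{\epsilon\log i}{\log\log\log i}+\epsilon\log\frac li .
\]
Hence $L_k=o(\log k/\log\log\log k)$, which is \eqref{eq:sharp} for $\lambda_n=1/n$.

$(ii)$ The function $w_n$ in \eqref{eq:wexp} is at most $C(1+\rho_n)^{-d-1}$, so Proposition \ref{prop:scores} applies with the latter profile. We may replace $K$ by its closure. Since $\mathbb Y$ is convex and contains a ball, and $K$ is bounded, $|W_n\cap B(x,1/2)|\ge c$ for $x\in n^{1/d}K$. Thus $N_n\le CI_{K,n}=O(\sigma_n^2)$. Conversely, $\sigma_n^2\le CN_n$ by \eqref{eq:poincare} and \eqref{eq:vol}. So \eqref{eq:test} holds, and in particular $K$ is infinite. Now apply Theorem \ref{thm:growth}$(i)$.

$(iii)$ Take $p=2$ in \eqref{eq:holder}. Then \eqref{eq:S1}--\eqref{eq:S3} hold with $w_n=C\one_{W_n}$, $\psi(r)=C(1+r)^{-a\chi}$ and $\kappa(M)=CM^{1-q/2}$. Here $a\chi>d$ and $J_n=Cn$. We conclude as in $(i)$.
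\qed

\subsection{Proof of Corollary \ref{cor:voronoi}}

Let $H_n:=n(|A_n|-|A|)$. It is recorded in \cite[Section 4.3]{TL} that the $H_n$ are exponentially stabilizing with more than four moments, with $K=\partial A$, $I_{K,n}=O(n^{1-1/d})$ and $n^{1-1/d}=O(\sigma_n^2)$. By the preceding proof and Lemma \ref{le:clt}, they have the profile \eqref{eq:wexp}, $J_n=O(\sigma_n^2)$, and $F_n\to Z$ in law.

Let $B(0,b)\subset A$. By convexity, $l^{1/d}A\supset k^{1/d}A+B(0,b(l^{1/d}-k^{1/d}))$ for $k\le l$. Hence $\rho_k+\rho_l\ge b(l^{1/d}-k^{1/d})$ everywhere. Put $\alpha':=\alpha\wedge1$ and $T_n:=n^{\alpha'/d}$. Since $r\mapsto r^{\alpha'}$ is subadditive, $\sqrt{w_kw_l}\le C\mathrm e^{-c(T_l-T_k)}$. By the Cauchy--Schwarz inequality,
\[
\theta(k,l)\le C\mathrm e^{-c(T_l-T_k)}\frac{\sqrt{J_kJ_l}}{\sigma_k\sigma_l}\le C\mathrm e^{-c(T_l-T_k)} .
\]
Here $cn^{\alpha'/d-1}\le t_n\le1$, so Theorem \ref{thm:abstract}$(ii)$ applies with $\lambda_n\equiv1$.
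\qed

\subsection{Proof of Corollary \ref{cor:mst}}

Let $W_n:=[-n^{1/d}/2,n^{1/d}/2]^d$. Then $\one_{W_n}$ is an $L^2$-profile with $J_n=n$, and \eqref{eq:G} holds with $L_n\equiv1$. Interlacing two sequences of cubes shows that the limit $\Delta$ of $\Delta(Q_i)$ does not depend on the sequence. By uniform integrability, the convergence holds in $L^2$. So for each $\epsilon>0$ there is $s$ such that $\|\Delta(Q)-\Delta\|_2\le\epsilon$ for all cubes $Q\supset B(0,s)$. Moreover, $[\EE[\Delta\,|\,\eta_{B(0,r)}]]_r\to\Delta$ in $L^2$ as $r\to\infty$. The points of $W_n$ within distance $s$ of its boundary have volume $o(n)$. Translation invariance therefore gives $\limsup_ne_n(r)^2/n\le4\epsilon^2$ for large $r$, and Theorem \ref{thm:weights}$(i)$ applies.

We turn to the examples. The bound $n=O(\sigma_n^2)$ is proved in \cite[Chapter 13]{Pe} for the number of components, and in \cite{KL} for the minimal spanning tree.

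Let $\Delta_t(Q)$ be the add-one cost of the number of components with connection radius $t$. It equals one minus the number of components of $\eta\cap Q$ that meet $B(0,t)$, so $|\Delta_t(Q)|\le3^d$. Two points are connected in $\eta$ if and only if they are connected in $\eta\cap Q_i$ for all large $i$. Hence $\Delta_t(Q_i)$ converges almost surely. This settles the number of components.

The length of the minimal spanning tree of a non-empty finite set is the integral over $t>0$ of the number of components at radius $t$, minus one. Let $\varrho(Q)$ be the length of the longest edge at $0$ in the tree on $(\eta\cap Q)\cup\{0\}$, with $\varrho(Q):=0$ if there is none. For $t\ge2\varrho(Q)>0$, the neighbors of $0$ in this tree are within $t$ of one another and of $0$, so $\Delta_t(Q)=0$. Thus
\[
\Delta(Q)=\int_0^{2\varrho(Q)}\Delta_t(Q)\,\dd t .
\]
If $\{0,y\}$ is an edge of the tree, the open ball with diameter $[0,y]$ contains no point of $\eta\cap Q$. This ball meets $Q$ in a volume at least $c|y|^d$. By the Mecke formula,
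\[
\sup_Q\EE[\varrho(Q)^4]\le\int|y|^4\mathrm e^{-c|y|^d}\,\dd y<\infty .
\]
This gives the uniform integrability of $\Delta(Q)^2$. For each $T$, the integral $\int_0^T\Delta_t(Q_i)\,\dd t$ converges almost surely, and it differs from $\Delta(Q_i)$ with probability at most $CT^{-4}$ (or $o(1)$, if $\eta\cap Q_i$ is empty). So $\Delta(Q_i)$ converges in probability.
\qed

\section{Proof of Theorem \ref{thm:abstract}}\label{sec:abs}

\subsection{An exponential inequality}

\begin{Lemma}\label{le:exp}
Let $\xi_1,\dots,\xi_M$ be independent random elements, and let $Y_1,\dots,Y_M$ be functions of them with values in $[-1,1]$. Put $Y_j^{(r)}:=\EE[Y_j\,|\,\xi_i,\ |i-j|\le r]$, and assume that
\[
\EE|Y_j-Y_j^{(r)}|\le C_1\mathrm e^{-c_1r}\quad\text{for all $j$ and all integers $r\ge0$.}
\]
For every $\epsilon>0$ there are $C_\epsilon,c_\epsilon>0$, depending only on $\epsilon,C_1,c_1$, such that for all $a_1,\dots,a_M\in[0,1]$ with sum $m$,
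\[
\PP\Big(\Big|\sum_ja_j(Y_j-\EE[Y_j])\Big|>\epsilon m\Big)\le C_\epsilon\mathrm e^{-c_\epsilon m}.
\]
\end{Lemma}
\noindent{\it Proof.} For $1\le r\le M$ let
\[
E_{j,r}:=\{|Y_j^{(r)}-Y_j^{(r-1)}|>\mathrm e^{-c_1r/2}\}.
\]
This event depends only on the $\xi_i$ with $i\in I_{j,r}:=[j-r,j+r]$, and $\PP(E_{j,r})\le C_2\mathrm e^{-c_1r/2}$ with $C_2=C_2(C_1,c_1)$. Fix an integer $r_0=r_0(\epsilon,C_1,c_1)$ such that
\begin{equation}\label{eq:r0}
\sum_{r>r_0}\mathrm e^{-c_1r/2}\le\frac\epsilon4,\qquad\sum_{r>r_0}5C_2r\,\mathrm e^{-c_1r/4}\le\frac\epsilon{16}.
\end{equation}
Call $j$ bad if $E_{j,r}$ occurs for some $r>r_0$, and let $U$ be the sum of $a_j$ over the bad indices. Since $Y_j^{(r)}=Y_j$ for $r\geq M$,
\begin{equation}\label{eq:split}
\Big|\sum_ja_j(Y_j-Y_j^{(r_0)})\Big|\le\frac{\epsilon m}4+2U .
\end{equation}

\step{Step 1: The bad indices.} Go through the pairs $(j,r)$ with $r>r_0$ for which $E_{j,r}$ occurs, in order of decreasing $r$. Keep a pair if its interval is disjoint from those already kept. This produces a family $\mathcal V$ such that each bad index is within $2r$ of $j$ for some $(j,r)\in\mathcal V$. Hence
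\[
U\le\sum_{(j,r)\in\mathcal V}b_{j,r},\qquad\text{where } b_{j,r}:=\sum_{|i-j|\le2r}a_i .
\]
Note that $b_{j,r}\le5r$ and $\sum_jb_{j,r}\le5rm$. Let $\gamma:=c_1/20$. Writing $\mathrm e^{\gamma b}=1+(\mathrm e^{\gamma b}-1)$ and expanding the product over $\mathcal V$, we get
\[
\mathrm e^{\gamma U}\le\sum_{\mathcal W}\prod_{(j,r)\in\mathcal W}(\mathrm e^{\gamma b_{j,r}}-1)\one_{E_{j,r}} .
\]
Here $\mathcal W$ runs over all families, including the empty one, of pairs with $r_0<r\le M$ whose intervals are disjoint. The events in each product are independent. Since $\mathrm e^{\gamma b_{j,r}}-1\le\gamma b_{j,r}\mathrm e^{c_1r/4}$, it follows from \eqref{eq:r0} that
\[
\EE[\mathrm e^{\gamma U}]\le\exp\Big(\sum_{r_0<r\le M}\sum_j(\mathrm e^{\gamma b_{j,r}}-1)\PP(E_{j,r})\Big)\le\mathrm e^{\gamma\epsilon m/16}.
\]
Therefore $\PP(U>\epsilon m/8)\le\mathrm e^{-\gamma\epsilon m/16}$.

\step{Step 2: The finite range part.} Split the indices into residue classes modulo $v:=2r_0+1$. Within a class, the $Y_j^{(r_0)}$ are independent and have means $\EE[Y_j]$. Since $\sum_ja_j^2\le m$, Hoeffding's inequality \cite{Hoe} gives
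\[
\PP\Big(\Big|\sum_ja_j(Y_j^{(r_0)}-\EE[Y_j])\Big|>\frac{\epsilon m}2\Big)\le2v\exp\Big(-\frac{\epsilon^2m}{8v^2}\Big).
\]
Together with \eqref{eq:split} and Step 1, this proves the lemma.
\qed

\subsection{Proof of Theorem \ref{thm:abstract} and Corollary \ref{cor:iid}}

Weak convergence is determined by countably many bounded Lipschitz functions, and $\EE[f(X_k)]\to\EE[f(Z)]$ for each of them. So it suffices to fix a $1$-Lipschitz function $f$ with $|f|\le1$ and to show that
\[
\Delta_n:=\frac1{\Lambda_n}\sum_{k=1}^n\lambda_k\big(f(X_k)-\EE[f(X_k)]\big)\longrightarrow0\quad\text{almost surely.}
\]
We shall use that $|D_xf(X_k)|\le|D_xX_k|$ and that
\begin{equation}\label{eq:slow}
|\Delta_{n'}-\Delta_n|\le4(\Lambda_{n'}-\Lambda_n)/\Lambda_n,\qquad n'\ge n .
\end{equation}

\step{Proof of $(i)$.} Here $\lambda_k=1/k$. The covariance identity \cite[Theorem 20.2]{LP} implies
\[
|\mathrm{Cov}(F,G)|\le\int\|D_xF\|_2\|D_xG\|_2\,\mu(\dd x)
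\]
for $F,G\in L^2_\eta$ with square integrable derivatives. So $|\mathrm{Cov}(f(X_k),f(X_l))|\le\theta(k,l)$. By \eqref{eq:theta}, the series $\sum_n\Delta_n^2/(n\log n)$ has finite expectation, and hence converges almost surely. Suppose that $|\Delta_n|>2\epsilon$ for a large $n$. By \eqref{eq:slow}, $|\Delta_{n'}|>\epsilon$ for $n\le n'\le n^{1+\epsilon/8}$. These terms contribute at least $\epsilon^2\log(1+\epsilon/8)$ to the series. So $|\Delta_n|>2\epsilon$ for only finitely many $n$.

\step{Proof of $(ii)$, Step 1: Blocks.} Fix $n$ and let $M:=\lceil T_n\rceil$. The blocks $\mathcal B_j:=\{k\le n:\lceil T_k\rceil=j\}$, $1\le j\le M$, are non-empty, and $\sum_{k\in\mathcal B_j}t_k\le2$. Put
\[
b_n:=2\max_{k\le n}\frac{\lambda_k}{t_k},\qquad a_j:=\frac1{b_n}\sum_{k\in\mathcal B_j}\lambda_k\in[0,1],\qquad m_n:=\sum_ja_j=\frac{\Lambda_n}{b_n}.
\]
The function $x/\log\log x$ eventually increases to infinity. So the assumption on the weights gives $b_n=o(\Lambda_n/\log\log\Lambda_n)$, that is,
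\begin{equation}\label{eq:mn}
m_n/\log\log\Lambda_n\to\infty .
\end{equation}

\step{Step 2: One index from each block.} Fix $k_j\in\mathcal B_j$ for $1\le j\le M$. Partition $\mathbb X$ into measurable sets $\mathbb X_1,\dots,\mathbb X_M$, by putting $x$ in $\mathbb X_i$ when $i$ is the least maximizer of $j\mapsto\|D_xX_{k_j}\|_2$. The restrictions $\xi_i:=\eta_{\mathbb X_i}$ are independent. Let $Y_j:=f(X_{k_j})$. By \eqref{eq:poincare} and the choice of the partition,
\[
\|Y_j-Y_j^{(r)}\|_2^2\le\sum_{i:|i-j|>r}\int_{\mathbb X_i}\|D_xX_{k_j}\|_2^2\,\mu(\dd x)\le\sum_{i:|i-j|>r}\theta(k_i,k_j).
\]
We have $|T_{k_i}-T_{k_j}|\ge|i-j|-1$. By \eqref{eq:clock}, the right-hand side is at most $C\mathrm e^{-cr}$ once $r$ exceeds a constant. For smaller $r$, the left-hand side is at most one. So Lemma \ref{le:exp} applies, with constants independent of $n$ and of $\mathbf k:=(k_1,\dots,k_M)$. Writing $\Delta^{\mathbf k}:=m_n^{-1}\sum_ja_j(Y_j-\EE[Y_j])$, which is bounded by two, we obtain
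\[
\EE\big[(|\Delta^{\mathbf k}|-\epsilon)_+\big]\le2C_\epsilon\mathrm e^{-c_\epsilon m_n}.
\]

\step{Step 3: Averaging.} The variable $\Delta_n$ is a convex combination of the $\Delta^{\mathbf k}$. Indeed, choose each $k_j$ with probability proportional to $\lambda_{k_j}$, and arbitrarily if $a_j=0$. By Jensen's inequality, Markov's inequality and \eqref{eq:mn},
\[
\PP(|\Delta_n|>2\epsilon)\le2\epsilon^{-1}C_\epsilon\mathrm e^{-c_\epsilon m_n}\le(\log\Lambda_n)^{-2}
\]
for all large $n$. Let $n_i$ be the least $n$ with $\Lambda_n\ge(1+\epsilon)^i$. By the Borel--Cantelli lemma, almost surely $|\Delta_{n_i}|\le2\epsilon$ for all large $i$. If $n_i\le n<n_{i+1}$, then $\Lambda_n\le(1+\epsilon)\Lambda_{n_i}$, so \eqref{eq:slow} gives $|\Delta_n|\le6\epsilon$. As $\epsilon$ is arbitrary, $\Delta_n\to0$ almost surely.
\qed

\noindent{\it Proof of Corollary \ref{cor:iid}.} Let $\mathbb X:=\mathbb N\times(0,\infty)\times\RR$, and let $\mu$ be the product of the counting measure, the Lebesgue measure and the law of $U_1$. Realize $U_i$ as the last coordinate of the point $(i,t,y)\in\eta$ with the smallest $t$. For $X_n:=n^{-1/2}(U_1+\dots+U_n)$ we find
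\[
\|D_{(i,t,y)}X_n\|_2^2=n^{-1}\one\{i\le n\}\,\mathrm e^{-t}(1+y^2).
\]
Hence $\theta(k,l)=2\sqrt{k/l}$ for $k\le l$. So \eqref{eq:clock} holds with $t_n=1/n$, and Theorem \ref{thm:abstract}$(ii)$ applies.
\qed

\end{document}
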